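# Projective Stationary Sets, Chang's Conjecture and Closed Rainbow Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Martin's Maximum implies the topological rainbow Ramsey theorem at $\omega_2$: a coloring of the pairs from $\omega_2$ which uses each color only countably often is one-to-one on the pairs from some closed copy of $\omega_1$. On the way we derive from Martin's Maximum a topological form of Chang's Conjecture.

*AMS classification:* 03E02, 03E57. *Keywords:* Stationary Sets, Martin's Maximum, Rainbow Sets.

## §0 Introduction

In [1], Abraham, Cummings and Smyth studied colorings of pairs in which no color is used too often. They looked for large *rainbow* sets, that is, sets whose pairs all receive different colors. Todorcevic [12] had obtained uncountable rainbow subsets of $\omega_1$ by proper forcing. In [1] it is shown that under Martin's Maximum, the forcing axiom of Foreman, Magidor and Shelah [5], a coloring of $[\omega_2]^2$ with finite color classes has a rainbow *closed copy of $\omega_1$*. By this we mean the range of a continuous increasing function from $\omega_1$ into the ordinals.

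In this paper, we treat countable color classes. The statement in question is the following.

**(TR)** *If $c:[\omega_2]^2\to\omega_2$ is countable-to-one, then there is a closed copy $A\subseteq\omega_2$ of $\omega_1$ such that $c$ is one-to-one on $[A]^2$.*

The coloring $c(\alpha,\beta)=\max(\alpha,\beta)$ shows that $\omega_2$ cannot be lowered to $\omega_1$, and that color classes of size $\aleph_1$ cannot be allowed.

The countable case is harder than the finite one, because a single color class may now cover all the ordinals of a countable model. Garti and Zhang [6] connected it with versions of Chang's Conjecture. They obtained rainbow sets which are stationary in their supremum, and left the closed case open. The topological problem is also the subject of a recent preprint of Jakob and Zhang [7]. That paper works with an iteration of $(\alpha,\omega_1)$-semiproper forcings, and with a game on a normal ideal derived from a measurable cardinal. We make no claim to the bare consistency of TR. The problem we settle is whether TR follows from Martin's Maximum, and we prove that it does.

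The main step is a strengthening of Chang's Conjecture.

**(TCC)** *For every $f:[\omega_2]^{<\omega}\to\omega_1$ there is a closed copy $A\subseteq\omega_2$ of $\omega_1$ such that $f''[A]^{<\omega}$ is countable.*

We know of no earlier derivation of TR or TCC from Martin's Maximum.

The usual proof of Chang's Conjecture from reflection adds ordinals to a countable model, one at a time, without adding countable ordinals. To get a closed set, at each limit step we must add the supremum of the earlier choices. We handle this with the idea of Feng and Jech [4]: shooting a continuous $\in$-chain through a projective stationary set preserves stationary subsets of $\omega_1$. We apply it in the extension by Namba forcing. Supposed counterexamples can then be arranged along one chain so that they all share one supremum, and on a club of the chain this supremum adds no countable ordinals.

In section 1, we carry out this argument and obtain an $\omega_2$-complete ideal on $\omega_2$.

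In section 2, we use the ideal to show that Martin's Maximum implies TCC.

In section 3, we show that Martin's Maximum implies TR. The rainbow set can also be made free for a given set mapping with countable values.

Our notation and terminology follow [8].

## §1 Null Sets

We write MM for Martin's Maximum: if a forcing notion preserves stationary subsets of $\omega_1$, then any $\aleph_1$ of its dense sets are met by a filter. For a countable elementary submodel $x$ of some $H_\kappa$, let $\delta_x=x\cap\omega_1$. For $S\subseteq[H_\kappa]^\omega$ and $E\subseteq\omega_1$, let $S_E=\{x\in S\mid x\cap\omega_1\in E\}$.

We quote four facts. In the first three, $\kappa\geq\omega_2$ is regular and $S\subseteq[H_\kappa]^\omega$ is stationary.

**(F1)** There is a forcing notion $P_S$ which adds an increasing continuous $\in$-chain of length $\omega_1$ through $S$, and which preserves the stationarity of every $E\subseteq\omega_1$ for which $S_E$ is stationary ([4], proof of Theorem 1.1).

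**(F2)** Under MM, there is an increasing continuous $\in$-chain $\langle u_\xi\mid\xi<\omega_1\rangle$ with $u_\xi\in S$ for stationarily many $\xi$ ([4], Example 2.4).

**(F3)** Under MM, there is a stationary $E\subseteq\omega_1$ such that $S$ is *$E$-projective stationary*, that is, $S_{E'}$ is stationary for all stationary $E'\subseteq E$ ([4], Example 2.1 and Theorem 3.1).

**(F4)** Under MM, any stationary sets $E_i\subseteq\omega_1$ $(i<\omega_1)$ can be shrunk to pairwise disjoint stationary sets. By [3] this holds whenever the nonstationary ideal is nowhere $\aleph_1$-dense, and by [11] that follows from $\mathrm{MA}_{\aleph_1}$.

Fix $\theta=\beth_\omega^+$. A **model** is a countable elementary submodel of $H_\theta$. For a model $x$ and a countable $a\subseteq\omega_2$, let
$$x(a)=\{g(s)\mid g\in x\text{ is a function on }[\omega_2]^{<\omega},\ s\in[a]^{<\omega}\}.$$
This is the least model including $x\cup a$. In this notation we identify an ordinal with its singleton, and a sequence with its range.

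**Definition 1.1** Let $u\prec H_{\omega_3}$ be countable. A set $a\subseteq\omega_2$ is **$u$-good** if $g(s)<\delta_u$ for all $g:[\omega_2]^{<\omega}\to\omega_1$ in $u$ and all $s\in[a]^{<\omega}$. For a model $x$, we say $x$-good for $(x\cap H_{\omega_3})$-good.

Thus a countable set $a$ is $x$-good if and only if $\delta_{x(a)}=\delta_x$. Part (2) of the next lemma is the well known Strong Chang's Conjecture of Shelah and Todorcevic (see [10], Chapter XII).

**Lemma 1.1** *Let $x$ be a model.*

(1) *If $a\subseteq\alpha<\omega_2$ is countable and $a\cup\{\alpha\}$ is $x$-good, then $a\subseteq x(\alpha)$.*

(2) *Assume MM. If $U\in x$ is unbounded in $\omega_2$, then $\{\alpha\}$ is $x$-good for unboundedly many $\alpha\in U$.*

**Proof** (1) We may assume $\alpha>0$. Take a surjection $e:\omega_1\to\alpha$ in $x(\alpha)$. Every member of $a$ is $e(\xi)$ for some $\xi$ in $x(a\cup\{\alpha\})\cap\omega_1=\delta_x$.

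(2) Let $S$ be the set of countable $u\prec H_{\omega_3}$ for which only boundedly many singletons are $u$-good. Suppose that $S$ is stationary, and take a chain $\langle u_\xi\mid \xi<\omega_1\rangle$ as in (F2). Choose $\alpha<\omega_2$ above the bounds for all $u_\xi\in S$. By continuity, for club many $\xi$ we have $g(\{\alpha\})<\xi=\delta_{u_\xi}$ for all $g:[\omega_2]^{<\omega}\to\omega_1$ in $u_\xi$. So $\{\alpha\}$ is $u_\xi$-good for some $u_\xi\in S$, a contradiction.

Hence $x$ has as an element a club disjoint from $S$, and so $x\cap H_{\omega_3}\notin S$. If $\{\alpha\}$ is $x$-good, then $\min(U\setminus\alpha)$ lies in $x(\alpha)$, so its singleton is $x$-good too. ∎

Let $\mathrm{Nm}$ be the following version of Namba forcing. A condition is a tree $T$ of finite increasing sequences from $\omega_2$ with a *stem*. The stem is a node comparable with all nodes, and every node extending it has $\aleph_2$ immediate successors. The order is inclusion. The generic branch is cofinal in $\omega_2^V$.

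We recall a standard property of this forcing.

**Lemma 1.2** *If $T\in\mathrm{Nm}$ and $\tau$ is a name for an ordinal below $\omega_1^V$, then some $T'\leq T$ with the same stem decides $\tau$.*

**Proof** Call a node decisive if it is the stem of an extension of $T$ which decides $\tau$. Suppose that a node $t$ has $\aleph_2$ decisive immediate successors. Then $\aleph_2$ of them give the same value, and the union of their witnesses shows that $t$ is decisive.

So if the stem of $T$ is not decisive, we can prune $T$ to a condition with no decisive node extending its stem. No extension of that condition decides $\tau$, which is impossible. ∎

**Definition 1.2** Let $u\prec H_{\omega_3}$ be countable. A **$u$-tree** is a condition $R\in\mathrm{Nm}$ with empty stem, all of whose nodes have $u$-good range.

We say that $u$ **rejects** $B\subseteq\omega_2$ if there is a $u$-tree with no infinite branch $d$ such that
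$$\sup d\in B\quad\text{and}\quad \operatorname{ran}d\cup\{\sup d\}\text{ is $u$-good.}$$
The set $B$ is **null** if stationarily many $u\in[H_{\omega_3}]^\omega$ reject it.

Assume MM, and let $u=x\cap H_{\omega_3}$ for a model $x$. By Lemma 1.1(2), the finite increasing sequences with $u$-good range form a $u$-tree. Pruning its first level, we see that $u$ rejects every bounded set. So bounded sets are null.

The next lemma adapts Shelah's proof that the Strong Chang's Conjecture makes Namba forcing semiproper [10]. The additional point is that we follow a prescribed $u$-tree.

**Lemma 1.3** *Let $x$ be a model, let $R$ be an $(x\cap H_{\omega_3})$-tree, and let $T\in x\cap\mathrm{Nm}$. Then some $T^*\leq T$ forces both of the following:*

(1) *$x[\dot G]\cap\omega_1^V=\delta_x$.*

(2) *$R$ has a branch which is cofinal in $\omega_2^V$ and whose range is included in $x[\dot G]$.*

**Proof** Let $\langle\tau_n\mid n<\omega\rangle$ list the names in $x$ for ordinals below $\omega_1^V$. We build $T^*$ level by level, starting from the stem of $T$. To a node $s$ which lies $n$ levels above the stem we attach a node $d_s\in R$ of length $n$, and a condition $T_s\leq T$ with stem $s$, such that $T_s\in x(d_s)$. At the stem we use the empty sequence and $T$.

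Suppose that $d_s$ and $T_s$ are given. By Lemma 1.2 and elementarity, there is $T'_s\leq T_s$ in $x(d_s)$ which has stem $s$ and decides $\tau_n$. The value is below $\delta_x$, because $d_s$ has $x$-good range.

Consider the ordinals $\alpha$ above all entries of $s$ such that $d_s{}^\frown\alpha\in R$. For each of them, let $\beta(\alpha)$ be the least $\beta>\alpha$ with $s^\frown\beta\in T'_s$. Note that $\beta(\alpha)\in x(d_s{}^\frown\alpha)$.

The ordinals $\beta(\alpha)$ are unbounded in $\omega_2$, and they give the immediate successors of $s$ in $T^*$. For each such $\beta$, choose one $\alpha$ with $\beta=\beta(\alpha)$. Put $d_{s^\frown\beta}=d_s{}^\frown\alpha$, and let $T_{s^\frown\beta}$ consist of the nodes of $T'_s$ comparable with $s^\frown\beta$. Since $\{\alpha,\beta\}$ is $x$-good, Lemma 1.1(1) gives $\alpha\in x(\beta)$.

The part of $T^*$ comparable with $s$ is included in $T'_s$. Hence $T^*$ forces $\tau_n<\delta_x$ for every $n$, and (1) holds.

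Let $G$ be generic with $T^*\in G$, and let $b$ be the generic branch. The union $d$ of the nodes $d_s$ along $b$ is a branch of $R$. Its entries alternate with the entries of $b$ above the stem, so it is cofinal in $\omega_2^V$. Each entry of $d$ belongs to $x(\beta)$ for some entry $\beta$ of $b$, and $x(\beta)\subseteq x[G]$. This proves (2). ∎

**Theorem 1.1** *Assume MM. Then $\omega_2$ is not the union of $\aleph_1$ null sets.*

**Proof** Let $B_i$ be null for $i<\omega_1$, and let $S^i$ be the stationary set of those $u$ which reject $B_i$. By (F3) and (F4), there are pairwise disjoint stationary sets $E_i\subseteq\omega_1\setminus(i+1)$ such that $S^i$ is $E_i$-projective stationary. For $u\in S^i$ with $\delta_u\in E_i$, fix a $u$-tree $R_u$ witnessing that $u$ rejects $B_i$.

Let $\kappa=(2^{\omega_2})^+$, and let $G\subseteq\mathrm{Nm}$ be generic. Then $\kappa$ remains regular in $V[G]$. In $V[G]$, let $S^*$ be the set of countable $w\prec H_\kappa$ with the following property:

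> If $\delta_w\in E_i$, then there are $u\in S^i$ with $\delta_u=\delta_w$ and a branch $d$ of $R_u$, cofinal in $\omega_2^V$, such that $u\cup\operatorname{ran}d\subseteq w$.

By Lemma 1.3(1), $\omega_1$ is preserved in $V[G]$.

**Claim** *If $E\in V$ is a stationary subset of $\omega_1$, then $S^*_E$ is stationary in $V[G]$.*

By Fodor's lemma we may shrink $E$ so that it is included in some $E_i$, or is disjoint from all of them. In $V$, let $T$ be a condition and let $\dot f$ name a function from $[H_\kappa]^{<\omega}$ to $H_\kappa$. Choose a model $x$ containing $T$ and $\dot f$, with $\delta_x\in E$, and put $u=x\cap H_{\omega_3}$.

If $E\subseteq E_i$, we can choose $x$ so that $u\in S^i$, and we let $R=R_u$. Otherwise let $R$ be any $u$-tree. The condition $T^*\leq T$ of Lemma 1.3 forces that $x[\dot G]\cap H_\kappa$ is in $S^*_E$ and is closed under $\dot f$. This proves the claim.

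By the claim and (F1), the iteration $\mathrm{Nm}*\dot P_{S^*}$ preserves stationary subsets of $\omega_1$. Let $\langle w_\xi\mid\xi<\omega_1\rangle$ be the chain which it adds. Enumerate the members of $H_{\omega_3}^V$ in the union of this chain by a function $k$ on $\omega_1$. For club many $\delta$ we have $\delta_{w_\delta}=\delta$ and $k''\delta=w_\delta\cap H_{\omega_3}^V$.

So the extension contains an increasing $b:\omega\to\omega_2^V$, a function $k:\omega_1\to H_{\omega_3}^V$ and a club $C\subseteq\omega_1$ satisfying the following.

> $(*)$ For every $i$ and every $\delta\in C\cap E_i$, there are $u_\delta\in S^i$ and a branch $d_\delta$ of $R_{u_\delta}$ such that $u_\delta\cap\omega_1=\delta$, $\ u_\delta\cup\operatorname{ran}d_\delta\subseteq k''\delta$, and $\sup d_\delta=\sup b$.

By MM, such objects exist in $V$. To see this, fix names for them, and fix in $V$ an enumeration in type $\omega$ of each $u\in\bigcup_iS^i$. Meet the dense sets which decide the values of $b$ and $k$, and the usual dense sets which make the interpretation of $C$ a club. For each $\delta\in\bigcup_iE_i$ and $n<\omega$, meet also the dense set of conditions which either force $\delta\notin C$ or decide the following:

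- the set $u_\delta$ and the sequence $d_\delta\restriction(n+1)$;
- preimages below $\delta$, under $k$, of $d_\delta(n)$ and of the $n$th member of $u_\delta$;
- an $m$ with $d_\delta(n)<b(m)$ and $b(n)<d_\delta(m)$.

These are $\aleph_1$ dense sets, and a filter meeting them interprets the names as objects satisfying $(*)$.

Now work in $V$ with these objects, and let $\eta=\sup b<\omega_2$. For club many $\delta$, we have $g(s)<\delta$ whenever $g\in k''\delta$ maps $[\omega_2]^{<\omega}$ to $\omega_1$ and $s$ is a finite subset of $(k''\delta\cap\omega_2)\cup\{\eta\}$.

Given $i$, choose such a $\delta$ in $C\cap E_i$. Then $\operatorname{ran}d_\delta\cup\{\eta\}$ is $u_\delta$-good and $\sup d_\delta=\eta$. By the choice of $R_{u_\delta}$, we have $\eta\notin B_i$. Since $i$ was arbitrary, the sets $B_i$ do not cover $\omega_2$. ∎

Let $J$ be the family of subsets of $\omega_2$ which are covered by $\aleph_1$ null sets. Under MM, $J$ is a proper $\omega_2$-complete ideal containing the bounded sets. It is definable in $H_\theta$, so it belongs to every model.

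## §2 Closed Sets and Chang's Conjecture

In this section, we assume MM and fix a model $x$.

**Definition 2.1** Let $P_x$ be the set of all countable $x$-good sets $a\subseteq\omega_2$ which contain all their limit points. It is ordered by end extension.

Thus a nonempty condition has a largest element. By Lemma 1.1(2), applied to $x(a)$, every condition $a$ has extensions $a\cup\{\alpha\}$ with $\alpha$ arbitrarily large. The next lemma takes us through limit steps.

**Lemma 2.1** *Let $a\in P_x$, and let $B\in x(a)$ be a subset of $\omega_2$ which is not null. Let $N$ be a model containing $x$ and $a$, and let $\langle D_n\mid n<\omega\rangle$ list the dense open subsets of $P_x$ in $N$. Then there are conditions $a=a_0>a_1>\cdots$ and models $N_n\supseteq N$ such that:*

(1) *$\delta_{N_n}=\delta_N$, $a_n\in N_n$ and $a_{n+1}\in D_n$ for all $n$.*

(2) *The ordinal $\eta=\sup\bigcup_na_n$ is in $B$, and $\bigcup_na_n\cup\{\eta\}\in P_x$.*

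**Proof** Let $u=x(a)\cap H_{\omega_3}$. Since $B$ is not null, $x(a)$ has as an element a club of structures which do not reject $B$. Hence $u$ does not reject $B$.

We build a $u$-tree $R$ and conditions $a_s\leq a$ for $s\in R$. We maintain that $\operatorname{ran}s$ is $N$-good, that $\operatorname{ran}s\subseteq a_s$, and that $a_s\in N(s)$. Start with $a_\emptyset=a$.

Suppose that $s$ has length $n$ and $a_s$ is defined. The set
$$U=\{\alpha<\omega_2\mid a_s\subseteq\alpha\text{ and }a_s\cup\{\alpha\}\in P_x\}$$
is unbounded and belongs to $N(s)$. Put $s^\frown\alpha$ into $R$ when $\alpha\in U$ and $\{\alpha\}$ is $N(s)$-good. By Lemma 1.1(2), there are $\aleph_2$ such $\alpha$. For each of them, choose $a_{s^\frown\alpha}\leq a_s\cup\{\alpha\}$ in $D_n\cap N(s^\frown\alpha)$.

Since $a\cup\operatorname{ran}s\subseteq a_s$, every node has $u$-good range. So $R$ is a $u$-tree. As $u$ does not reject $B$, there is a branch $d$ of $R$ such that $\eta=\sup d\in B$ and $\operatorname{ran}d\cup\{\eta\}$ is $u$-good. Put $a_n=a_{d\restriction n}$ and $N_n=N(d\restriction n)$. Then (1) holds.

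The set $a^*=\bigcup_na_n\cup\{\eta\}$ is closed, because $a_n\subseteq d(n)\in a_{n+1}$. By Lemma 1.1(1), $a_n\subseteq x(d(n))$. So $a^*$ is included in $x(\operatorname{ran}d\cup\{\eta\})$, which has the same countable ordinals as $x$. Therefore $a^*$ is $x$-good. ∎

**Theorem 2.1** *Assume MM, and let $x$ be a model.*

(1) *$P_x$ adds no countable sequences of ordinals. The union of the generic filter is a closed cofinal subset of $\omega_2^V$ of order type $\omega_1$.*

(2) *Let $\dot h$ name the increasing enumeration of this union. Suppose that $a\in P_x$, that $B\in x(a)$ is not null, and that $E\subseteq\omega_1$ is stationary. Then $a$ forces that $\{\xi\in E\mid\dot h(\xi)\in B\}$ is stationary.*

**Proof** (1) By Theorem 1.1, $\omega_2$ is not null. Given a condition and countably many dense open sets, put them into a model $N$ together with $x$. Lemma 2.1, with $B=\omega_2$, gives an extension lying in all these sets.

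The generic union is closed and cofinal in $\omega_2^V$, and its proper initial segments are countable. Since $\omega_2^V$ keeps uncountable cofinality, the order type is $\omega_1$.

(2) Let $a'\leq a$, and let $\dot C$ name a club in $\omega_1$. Choose a model $N$ containing $x$, $a'$ and $\dot C$, with $\varepsilon=\delta_N\in E$. Apply Lemma 2.1 to $a'$, $B$ and $N$, and let $a^*=\bigcup_na_n\cup\{\eta\}$.

For $\xi<\varepsilon$, the conditions which have order type greater than $\xi$ and decide $\min(\dot C\setminus\xi)$ form a dense open set in $N$. So some $a_n$ is in this set. Since $a_n\in N_n$, both its order type and the decided value are below $\varepsilon$.

It follows that $\bigcup_na_n$ has order type $\varepsilon$. It also follows that $a^*$ forces $\varepsilon\in\dot C$ and $\dot h(\varepsilon)=\eta\in B$. ∎

**Corollary 2.1** *MM implies TCC. In fact, for every model $x$ there is an $x$-good closed copy of $\omega_1$.*

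**Proof** By Theorem 2.1(2) with $B=\omega_2$, the forcing $P_x$ preserves stationary subsets of $\omega_1$. Take a filter containing conditions of arbitrarily large countable order type. Its union $A$ is an $x$-good closed copy of $\omega_1$. If $f\in x$, then $f''[A]^{<\omega}\subseteq\delta_x$. ∎

## §3 Closed Rainbow Sets

We now prove the main theorem.

**Theorem 3.1** *Assume MM. Let $c:[\omega_2]^2\to\omega_2$ be countable-to-one, and let $F:\omega_2\to[\omega_2]^{\leq\omega}$. Then there is a closed copy $A\subseteq\omega_2$ of $\omega_1$ such that $c$ is one-to-one on $[A]^2$, and $\alpha\notin F(\beta)$ for all distinct $\alpha,\beta\in A$. In particular, TR holds.*

The plan is to force with $P_x$, and then to thin out the generic set by finite conditions. The first step gives a uniform bound on the order types of the countable sets which must be avoided. The second step may destroy stationary sets added by the first. Theorem 2.1(2) will show that it preserves those of the ground model.

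Fix $c$ and $F$. Call $p\subseteq\omega_2$ **clean** if $c$ is one-to-one on $[p]^2$ and $\alpha\notin F(\beta)$ for distinct $\alpha,\beta\in p$. For finite $p$, let
$$L(p)=\bigcup_{\alpha\in p}F(\alpha)\ \cup\ \bigcup\{t\in[\omega_2]^2\mid c(t)\in c''[p]^2\},$$
$$B_p=\{\eta<\omega_2\mid p\subseteq\eta,\ \ p\cap F(\eta)=\emptyset,\ \ c(\cdot,\eta)\text{ is one-to-one on }p\}.$$
Each $L(p)$ is countable. So
$$D=\{\eta<\omega_2\mid L(p)\subseteq\eta\text{ for all finite }p\subseteq\eta\}$$
is a club.

Two pairs from $D$ with the same color have the same maximum. Also, $\beta\notin F(\alpha)$ for $\alpha<\beta$ in $D$. Hence a finite $p\subseteq D$ is clean if and only if $\eta\in B_{p\cap\eta}$ for all $\eta\in p$.

**Definition 3.1** A finite set $p\subseteq\omega_2$ is **positive** if $B_p\notin J$. For positive $p$, let
$$K(p)=\{\beta<\omega_2\mid p\cup\{\beta\}\text{ is not positive}\}.$$

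The empty set is positive, and subsets of positive sets are positive.

**Lemma 3.1** *If $p$ is positive, then $K(p)$ is countable.*

**Proof** Suppose that $Y\subseteq K(p)$ has size $\aleph_1$. Since $J$ is $\omega_2$-complete, there is $\eta\in B_p$ above $\sup Y$ which is not in $B_{p\cup\{\beta\}}$ for any $\beta\in Y$. Then each $\beta\in Y$ either lies in $F(\eta)$ or satisfies $c(\beta,\eta)=c(\alpha,\eta)$ for some $\alpha\in p$. Only countably many $\beta$ can do so. ∎

Fix a model $x$ containing $c$ and $F$. Let $G\subseteq P_x$ be generic, and let $h:\omega_1\to\omega_2^V$ enumerate $\bigcup G$. We work in $V[G]$ until the proof of Theorem 3.1. The objects $J$, $D$, $B_p$, $K(p)$ and $L(p)$ keep their meanings from $V$.

The set $C_0=\{\xi<\omega_1\mid h(\xi)\in D\}$ is a club. Call a finite $p\subseteq C_0$ **admissible** if $h''p$ is clean and positive. For admissible $p$, let
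$$Z(p)=\{\xi<\omega_1\mid h(\xi)\in K(h''p)\cup L(h''p)\}.$$

**Lemma 3.2** *Let $p$ be admissible.*

(1) *$Z(p)$ has order type less than $\delta_x$.*

(2) *If $\xi\in C_0\setminus(p\cup Z(p))$ and $h''((p\cap\xi)\cup\{\xi\})$ is clean, then $p\cup\{\xi\}$ is admissible.*

**Proof** (1) Take $a\in G$ with $h''p\subseteq a$. The set $K(h''p)\cup L(h''p)$ is countable and belongs to $x(a)$. Its order type is therefore in $x(a)\cap\omega_1=\delta_x$.

(2) The set $h''(p\cup\{\xi\})$ is positive, since $h(\xi)\notin K(h''p)$. We check cleanness by the criterion above. At $h(\xi)$ and below, it holds by hypothesis.

Let $\eta\in h''p$ be above $h(\xi)$. Since $h(\xi)\notin L(h''p)$, we have $h(\xi)\notin F(\eta)$, and $c(h(\xi),\eta)$ is not the color of any pair from $h''p$. So the criterion holds at $\eta$ too. ∎

The forcing below combines Todorcevic's side conditions [13] with Baumgartner's method of adding a club by finite conditions [2].

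**Definition 3.2** A condition in $Q$ is a pair $q=(\mathcal N_q,I_q)$ such that:

(1) $\mathcal N_q$ is a finite $\in$-chain of countable elementary submodels of $H_{\omega_2}^{V[G]}$.

(2) The set $p_q=\{\delta_M\mid M\in\mathcal N_q\}$ is admissible.

(3) $I_q$ is a finite set of intervals $(\beta,\gamma]$, with $\beta<\gamma<\omega_1$, each disjoint from $p_q$.

The order is reverse inclusion in both coordinates.

**Lemma 3.3** *Let $\chi$ be a large regular cardinal. Let $M\prec H_\chi^{V[G]}$ be countable and contain $Q$ and $\delta_x$. Then every condition whose chain contains $M\cap H_{\omega_2}^{V[G]}$ is $(M,Q)$-generic.*

**Proof** Let $O\in M$ be dense and open, and let $q\in O$ extend the given condition. We must find $r\in O\cap M$ compatible with $q$.

Let $M\cap H_{\omega_2}^{V[G]}=M_0\in M_1\in\cdots\in M_{k-1}$ be the members of $\mathcal N_q$ which are not in $M$. Put $\varepsilon_i=\delta_{M_i}$ and $\varepsilon=\varepsilon_0$. Since $\varepsilon\in p_q$, each interval of $I_q$ either belongs to $M$ or lies above $\varepsilon$.

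Let $W$ be the set of increasing tuples $\langle\xi_0,\dots,\xi_{k-1}\rangle$ above $p_q\cap\varepsilon$ for which there is $r\in O$ with
$$\mathcal N_r\supseteq\mathcal N_q\cap M,\qquad I_r\supseteq I_q\cap M,\qquad p_r=(p_q\cap\varepsilon)\cup\{\xi_0,\dots,\xi_{k-1}\}.$$
Then $W\in M_0$, and $q$ witnesses that $\langle\varepsilon_0,\dots,\varepsilon_{k-1}\rangle\in W$. Put $W_k=W$, and for $i<k$ let
$$W_i=\{t\in\omega_1^{\,i}\mid t^\frown\xi\in W_{i+1}\text{ for uncountably many }\xi\}.$$
All these sets belong to $M_0$.

By downward induction, $\langle\varepsilon_0,\dots,\varepsilon_{i-1}\rangle\in W_i$. Indeed, the set of $\xi$ which continue this tuple into $W_{i+1}$ belongs to $M_i$. It contains $\varepsilon_i$, which is not in $M_i$, so it is uncountable. In particular, the empty tuple is in $W_0$.

We now choose $\xi_0,\dots,\xi_{k-1}<\varepsilon$ so that, for each $i\leq k$,
$$\langle\xi_0,\dots,\xi_{i-1}\rangle\in W_i\quad\text{and}\quad p^i=p_q\cup\{\xi_0,\dots,\xi_{i-1}\}\text{ is admissible.}$$
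Suppose that this holds for some $i<k$. The set $Y$ of those $\xi$ with $\langle\xi_0,\dots,\xi_{i-1},\xi\rangle\in W_{i+1}$ is uncountable and belongs to $M$. So $Y\cap\varepsilon$ has order type $\varepsilon>\delta_x$. By Lemma 3.2(1), there is $\xi_i\in(Y\cap\varepsilon)\setminus Z(p^i)$.

The tuple $\langle\xi_0,\dots,\xi_i\rangle$ extends to a member of $W$. Hence
$$(p^i\cap\xi_i)\cup\{\xi_i\}=(p_q\cap\varepsilon)\cup\{\xi_0,\dots,\xi_i\}$$
is admissible. By Lemma 3.2(2), $p^{i+1}$ is admissible.

Finally, choose in $M$ a witness $r\in O$ for $\langle\xi_0,\dots,\xi_{k-1}\rangle\in W$. The members of $\mathcal N_r$ belong to $M_0$, so $\mathcal N_r\cup\mathcal N_q$ is an $\in$-chain. Its set of heights is $p^k$, which is admissible.

The intervals of $I_r$ lie below $\varepsilon$ and miss $p_r=p^k\cap\varepsilon$. The intervals of $I_q\setminus I_r$ lie above $\varepsilon$ and miss $p_q$. So $(\mathcal N_r\cup\mathcal N_q,\ I_r\cup I_q)$ is a common extension of $r$ and $q$. ∎

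**Lemma 3.4** *Let $E\in V$ be stationary in $\omega_1$, let $q\in Q$, and let $\dot C$ be a $Q$-name for a club in $\omega_1$. Then there are $q'\leq q$ and $\varepsilon\in E\cap p_{q'}$ such that $q'$ forces $\varepsilon\in\dot C$.*

**Proof** The set $B=B_{h''p_q}$ is not in $J$, so it is not null. It belongs to $x(a)$ for some $a\in G$. By Theorem 2.1(2), the set
$$E'=\{\xi\in E\mid h(\xi)\in B\}$$
is stationary in $V[G]$.

Choose $M$ as in Lemma 3.3 which also contains $q$, $\dot C$, $C_0$ and $Z(p_q)$, and has $\varepsilon=\delta_M\in E'$. Then $\varepsilon\in C_0$, and $\varepsilon$ lies above $p_q\cup Z(p_q)$. Since $h(\varepsilon)\in B$, the set $h''(p_q\cup\{\varepsilon\})$ is clean. By Lemma 3.2(2), $p_q\cup\{\varepsilon\}$ is admissible.

So adding $M\cap H_{\omega_2}^{V[G]}$ to $\mathcal N_q$ gives a condition $q'$. By Lemma 3.3, $q'$ is $(M,Q)$-generic, and hence it forces $\varepsilon\in\dot C$. ∎

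**Proof of Theorem 3.1** By Lemma 3.4, the iteration $P_x*\dot Q$ preserves stationary subsets of $\omega_1$. For $0<\xi<\omega_1$, consider the conditions $(a,\dot q)$ with the following properties:

- $a$ decides $p_{\dot q}$ and $I_{\dot q}$, say as $p$ and $I$;
- $\xi<\max p<\operatorname{otp}(a)$;
- $\xi$ belongs to $p$ or to an interval of $I$.

These conditions are dense. Lemma 3.4 lets us add arbitrarily large points to $p$. If $\xi\notin p$, we can add an interval $(\beta,\xi]$ missing $p$.

By MM, there is a filter in $V$ meeting all these sets. The union of its first coordinates is a closed copy of $\omega_1$. Let $h$ now denote its increasing enumeration, and let $H$ be the union of the decided sets $p$.

The set $H$ is unbounded in $\omega_1$. Every nonzero $\xi\notin H$ lies in an interval $(\beta,\gamma]$ disjoint from $H$, so $H$ is closed. Thus $A=h''H$ is a closed copy of $\omega_1$.

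Given a finite $s\subseteq H$, some member of the filter forces that $s\subseteq p_{\dot q}$ and that $\dot h$ agrees with $h$ on $s$. So $h''s$ is clean. Since every finite subset of $A$ is clean, $A$ is clean. ∎
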